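# A short proof of the classification of anticanonical cylinders in del Pezzo weighted complete intersections of index one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The ground field is algebraically closed of characteristic zero. By the Lefschetz principle we may take it to be $\mathbb C$. An *anticanonical polar cylinder* in a log del Pezzo surface $X$ is an open set $U\cong\mathbb A^1\times Z$, with $Z$ an affine curve, whose complement is the support of an effective $\mathbb Q$-divisor $D_0\sim_{\mathbb Q}-K_X$.

Throughout, $X\subset\mathbb P(a_0,\dots,a_N)$ is a quasi-smooth well-formed complete intersection surface with equations $f_1,\dots,f_{N-2}$ of degrees $d_j$. It has index one: $\sum a_i-\sum d_j=1$. Thus $H:=-K_X$ is the class of $\mathcal O_X(1)$, and $H^2=\prod d_j/\prod a_i$.

**Main Theorem** (Kim–Kim–Won [KKW]). *The surface $X$ contains an anticanonical polar cylinder if and only if it is a complete intersection of two quadrics in $\mathbb P^4$.*

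### Previous work

The proof in [KKW] starts from the following earlier computation of log canonical thresholds, and so does ours.

**Theorem A** ([JK, CPS] for $N=3$; [KP, KW] for $N=4$). *Suppose that $N\in\{3,4\}$ and $d_j>a_i$ for all $i,j$. Then $(X,D)$ is log canonical for every effective $D\sim_{\mathbb Q}H$, except possibly when $X$ is one of the following:*

1. *a smooth del Pezzo surface of degree $1$, $2$ or $3$;*
2. *$X_{10}\subset\mathbb P(1,2,3,5)$, $X_{15}\subset\mathbb P(1,3,5,7)$ or $X_{6,8}\subset\mathbb P(1,2,3,4,5)$;*
3. *$X_{2n,2n}\subset\mathbb P(1,1,n,n,2n-1)$, with $n\ge1$.*

The problem is to treat these exceptions, whose thresholds can be less than one. For (1), [KKW] quotes Kishimoto–Prokhorov–Zaidenberg [KPZ2] and Cheltsov–Park–Won [CPW]. Its longest argument concerns (3). There it builds a tower of $n-1$ birational contractions ending in a cubic surface and applies the structure theorem of [CPW] for non-log-canonical divisors on cubics. For $n=2$ it also needs auxiliary nodal del Pezzo surfaces of degree two. I know of no other proof; the later papers [DKKW, KSW] quote this one.

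### What is new

We treat all the exceptions directly, using only the standard local facts recalled in §2.

- The series (3) is handled on its minimal resolution, with no tower, no auxiliary surfaces and no structure theorem. The key step is Lemma 2, which bounds a divisor by an average of two divisors to which inversion of adjunction applies.
- The same lemmas prove the smooth cases, including the cubic surface, in under a page.

No theorem about cylinders is quoted. Theorem A is the only non-standard input, and we do not reprove it.

Lemma 1 is the known obstruction from [KPZ1, CPW]. Lemma 4 is a standard blow-up computation (compare [CM, §3]). A finer two-curve inequality than Lemma 2, with an application to cubics, appears in [Ch]. Section 4 streamlines the corresponding part of [KKW]. The cylinder in degree four is due to [KPZ1].

## 2. Tools

We write "lc" for log canonical. A divisor *omits* a curve if its support does not contain that curve. In an expression such as $B=cC+\Delta$, the divisor $\Delta$ is effective and omits $C$.

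Convex combinations of lc divisors are lc. We also use the following two facts [Ko].

**(M)** If an effective divisor $B$ is not lc at a smooth point $q$, then $\operatorname{mult}_qB>1$. At a quotient singularity of order $r$, the same holds on the smooth local cover. Hence, if $B$ omits an irreducible curve $T\ni q$ whose multiplicity on that cover is $\nu$, then $B\cdot T>\nu/r$.

**(I)** (Inversion of adjunction.) If the surface and the curve $C$ are smooth at $q$, and $(\Delta\cdot C)_q\le1$, then $C+\Delta$ is lc at $q$.

Until §7, assume that $X$ contains an anticanonical polar cylinder $U\cong\mathbb A^1\times Z$. Call an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}H$ *admissible* if $D|_U$ is supported on fibres of $U\to Z$.

**Lemma 1.**

(a) *There is a prime divisor $G$ on or over $X$ that has discrepancy $-2$ with respect to every admissible divisor.*

(b) *For every effective $T\sim_{\mathbb Q}mH$ with $m>0$, some admissible divisor omits a component of $T$.*

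*Proof.* (a) Since $U$ is normal, it is smooth. Take a resolution $W\to X$ that is an isomorphism over $U$ and on which $U\to Z$ extends to a morphism to a complete curve. A general fibre $\Phi\cong\mathbb P^1$ meets $W\setminus U$ in one point. So $W\setminus U$ has a unique horizontal component $G$, and $G\cdot\Phi=1$.

The log pullback $B\sim_{\mathbb Q}-K_W$ of an admissible divisor has no horizontal component other than $G$. The coefficient of $G$ in $B$ is therefore $B\cdot\Phi=2$.

(b) We may assume $m=1$. Let $\varphi$ be a nonconstant regular function on $Z$. Then $D_0+\varepsilon\operatorname{div}\varphi$ is admissible for all small rational $\varepsilon\ge0$, so there is an admissible $D\ne T$. Let $\mu\ge0$ be maximal with $D-\mu T$ effective. Since $H$ is ample, $\mu<1$. The divisor $(D-\mu T)/(1-\mu)$ is as required. ∎

**Lemma 2.** *Let $B=c_1C_1+c_2C_2+\Delta$ be effective, where $C_1,C_2$ are distinct curves through a smooth point $q$, both smooth at $q$. Suppose that there are rational numbers $\mu_1,\mu_2$ with*
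$$\mu_1+\mu_2=1,\qquad c_i\le\mu_i,\qquad(\Delta\cdot C_i)_q\le2\mu_i\quad(i=1,2).$$
*Then $B$ is lc at $q$.*

*Proof.* If $\mu_1=0$, then $B=c_2C_2$ near $q$, which is lc. The case $\mu_2=0$ is symmetric. Otherwise
$$B\le\mu_1\Big(C_1+\frac{\Delta}{2\mu_1}\Big)+\mu_2\Big(C_2+\frac{\Delta}{2\mu_2}\Big),$$
and both brackets are lc at $q$ by (I). ∎

**Corollary 3.** *Let $B\sim_{\mathbb Q}-K_S$ be effective on a smooth projective surface $S$. Let $C_1,C_2,C_3$ be distinct smooth rational curves of negative self-intersection that meet pairwise. If $B$ omits $C_3$, then $B$ is lc at every point of $C_1\cap C_2$.*

*Proof.* Write $B=c_1C_1+c_2C_2+\Delta$. Adjunction gives $c_1+c_2\le B\cdot C_3\le1$ and
$$\Delta\cdot C_1\le2+(1-c_1)C_1^2-c_2\le1+c_1-c_2.$$
Likewise $\Delta\cdot C_2\le1+c_2-c_1$. Apply Lemma 2 with $\mu_1=(1+c_1-c_2)/2$. ∎

Fix a point $p$ in the centre of $G$ on $X$. No admissible divisor is lc at $p$.

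If $p$ is smooth, put $S_0=X$ and $p_0=p$. Let $S_{i+1}\to S_i$ be the blow-up of $p_i$, and choose $p_{i+1}$ over $p_i$ in the centre of $G$. For every admissible $D$, the log pullback $B_i\sim_{\mathbb Q}-K_{S_i}$ is not lc at $p_i$. It is effective, by (M) and induction. We say that a curve *passes through* $p_i$ if its strict transform does. We write $e\subset S_1$ for the exceptional curve and use tildes for strict transforms on $S_1$.

**Lemma 4.** *Let $p$ be smooth, let $D$ be admissible, and put $m=\operatorname{mult}_pD$.*

(a) *Suppose that $D=cC+\Delta$ with $c\le1$, where $C$ is smooth at $p$ and passes through $p_0,\dots,p_j$. Then $(\Delta\cdot C)_p>1+j(1-c)$.*

(b) *If $m\le2$ and $m+(\widetilde D\cdot e)_{p_1}\le3$, then some smooth curve germ passes through $p_0,p_1,p_2$. In particular, this holds if $m\le3/2$.*

*Proof.* (a) Put $\delta=\operatorname{mult}_p\Delta$. One blow-up replaces $\Delta$ by $\widetilde\Delta+(c+\delta-1)e$, which lowers its local intersection with $C$ by $1-c$. Do this $j$ times and apply (I) at $p_j$.

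(b) Such a germ exists unless $e$ passes through $p_2$. In that case, the argument of (a) applied to $B_1=(m-1)e+\widetilde D$ gives $(\widetilde D\cdot e)_{p_1}>3-m$. The last assertion follows from $\widetilde D\cdot e=m$. ∎

## 3. Reduction to the exceptions in Theorem A

If an equation has a linear term, use it to eliminate a variable. This does not change the graded ring of $X$, and it preserves our hypotheses. So assume that there are no linear terms, and order the weights and the degrees increasingly. Index one forces $N\ge3$. We check that $N\le4$ and $d_1>a_N$.

Put $\Pi_l=\{x_0=\dots=x_{l-1}=0\}$. Let $i$ be maximal with $X\cap\Pi_i\ne\emptyset$, so $i\ge2$. We have two estimates.

- At a point of $X\cap\Pi_i$, the derivative $\partial f_j/\partial x_l$ vanishes unless $d_j\ge a_l+a_i$. The first $j$ rows of the Jacobian matrix have rank $j$. Hence $d_j\ge a_{j-1}+a_i$.
- For $l>i$, at least $N-l+1$ equations do not vanish identically on $\Pi_l$, and each of them has degree at least $2a_l$. Hence $d_{l-2}\ge2a_l$.

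Add the first estimate for $j\le i-2$ and the second for all $l>i$. Since $\sum d_j<\sum a_l$, we obtain
$$(i-2)a_i+\sum_{l>i}a_l<a_{i-2}+a_{i-1}+a_i.\tag{1}$$
Thus $(N-2)a_i<3a_i$, so $N\le4$.

If $i=N$ or $N=3$, the two estimates give $d_1>a_N$. Otherwise $N=4$ and $i\in\{2,3\}$, and (1) gives $a_4<a_1+a_2$. If we had $d_1<a_1+a_2$, then $f_1=x_0g+x_1^2h$, and $df_1$ would vanish on the nonempty set $\{x_0=x_1=g=f_2=0\}\subset X$. This contradicts quasi-smoothness, so again $d_1>a_N$.

Theorem A and Lemma 1(a) now show that $X$ is one of the listed exceptions.

We name the coordinates $x,y,z,t,w$ in order, and write $o_z,o_t,o_w$ for the corresponding coordinate points. We will use the following observation twice.

**(E)** Let $N=4$. If an integer $s>1$ divides $d_1$, $d_2$ and exactly two weights, then $X$ misses the coordinate line of those two variables.

Indeed, at a point of $X$ on that line, the other three columns of the Jacobian matrix vanish, because their entries have degrees not divisible by $s$. The remaining two columns are dependent by Euler's formula. This contradicts quasi-smoothness.

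## 4. Degree one and the surfaces $X_{10}$, $X_{15}$, $X_{6,8}$

In each case we find an irreducible curve $T\ni p$ whose class is proportional to $H$. By Lemma 1(b), some admissible $D$ omits $T$, and this will contradict (M).

On a smooth del Pezzo surface of degree one, take $T\in|H|$ through $p$. It is irreducible, and $D\cdot T=1$.

For the other three surfaces, quasi-smoothness at the coordinate points forces the monomials in the table to occur. Each surface has exactly one singular point; for $X_{6,8}$ this uses (E) with $s=2$.

| $X$ | monomials | singular point | its order $r$ | $H^2$ | $a_1H^2$ |
|---|---|---|---|---|---|
| $X_{10}$ | $t^2,\ xz^3,\ y^5$ | $o_z$ | $3$ | $1/3$ | $2/3$ |
| $X_{15}$ | $xt^2,\ z^3,\ y^5$ | $o_t$ | $7$ | $1/7$ | $3/7$ |
| $X_{6,8}$ | $xw,\ z^2$ in $f_1$; $zw,\ t^2$ in $f_2$ | $o_w$ | $5$ | $2/5$ | $4/5$ |

**Suppose that $x(p)\ne0$.** Let $T=\{y=\lambda x^{a_1}\}$ pass through $p$. Set $x=1$ and $y=\lambda$, and for $X_{6,8}$ eliminate $w$ using $f_1$. After completing the square, the equation of $T$ becomes $t^2=g(z)$ with $\deg g=3$. Since $X\cap\{x=y=0\}$ is a point, $T$ is irreducible. But $p$ is smooth and $D\cdot T=a_1H^2<1$, contradicting (M).

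**Suppose that $x(p)=0$.** Let $T=\{x=0\}$. On $X_{10}$ and $X_{15}$, the divisor $rH$ is ample and Cartier, and $rH\cdot T=1$. So $T$ is irreducible, and $D\cdot T=1/r$ contradicts (M).

On $X_{6,8}$, the equations restricted to $x=z=0$ do not involve $w$. So (E) gives $T\cap\{z=0\}=\{o_w\}$. Where $z\ne0$, eliminate $w$ using $f_2$. The remaining equation of $T$ is
$$z^2=\alpha y^3+\beta yt.$$
The right side is nonzero, since $T\not\subset\{z=0\}$. It has odd order in $y$, so it is not a square, and $T$ is irreducible. On the smooth cover $w=1$ at $o_w$, the equation $f_1$ shows that $x$ vanishes to order at least two. Thus $D\cdot T=2/5$ contradicts (M), whether or not $p=o_w$.

## 5. The surfaces $X_{2n,2n}$ with $n\ge2$

Put $k=2n-1\ge3$, so that $H^2=4/k$. By quasi-smoothness at $o_w$, the equations can be written as
$$wx=P(x,y,z,t),\qquad wy=Q(x,y,z,t).$$
By (E) with $s=n$, the quadratic forms $P(0,0,z,t)$ and $Q(0,0,z,t)$ have no common zero on $\mathbb P^1$. Hence $o_w$ is the only singular point of $X$ and the only base point of the pencil $\langle x,y\rangle$.

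The point $o_w$ has type $\frac1k(1,1)$, with coordinates $z,t$ on the smooth cover. The two quadratic forms are the leading terms of $x$ and $y$ there. Let $\pi:Y\to X$ be the minimal resolution, with exceptional curve $E$. The pencil becomes base-point-free on $Y$, no member contains $E$, and its members $F$ satisfy
$$F\sim_{\mathbb Q}\pi^*H-\tfrac2kE,\qquad-K_Y\sim_{\mathbb Q}E+F,\qquad E^2=-k,\qquad E\cdot F=2.$$

Every component $L$ of a member has $-K_Y\cdot L=E\cdot L=\frac k2\pi^*H\cdot L>0$. By adjunction, each member is therefore either a smooth rational curve or a sum of two $(-1)$-curves, each meeting the other once and $E$ once.

Let $q\in Y$ be a point over $p$ in the centre of $G$, and let $F$ be the member through $q$. Choose an admissible $D$ omitting a component of $\pi(F)$. Its log pullback
$$B=\pi^*D+\big(1-\tfrac2k\big)E\sim_{\mathbb Q}-K_Y$$
is effective and is not lc at $q$.

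**Case 1: $F=L_1+L_2$, and $B$ omits $L_2$.** Since $B\cdot L_2=1$, (M) gives $q\notin L_2$. So $q\in L_1$, and Corollary 3 gives $q\notin E$.

Write $B=aE+cL_1+\Delta$. Intersecting with $L_2$ and with $E$ gives
$$c\le1-a,\qquad c\le2-k(1-a)\le3a-1.$$
Adding these gives $c\le a$. Hence $\Delta\cdot L_1=1-a+c\le1$, contradicting (I).

**Case 2: $F$ is irreducible and $q\in E$.** Write $B=aE+\Delta$. Then
$$0\le\Delta\cdot F=2(1-a),\qquad\Delta\cdot E=2-k(1-a)\le2a.$$
This contradicts Lemma 2 for the curves $E,F$ and the weights $a,1-a$.

**Case 3: $F$ is irreducible and $q\notin E$.** Now $p$ is smooth, and
$$1<\operatorname{mult}_pD\le D\cdot\pi(F)=4/k.$$
So $k=3$ and $n=2$. By Lemma 4(b), a smooth germ $\gamma$ passes through $p_0,p_1,p_2$. By Lemma 4(a), it is transversal to $\pi(F)$, since $4/3<2$.

Change $x,y$ linearly so that $p$ lies in the chart $x=1$ and $y(p)=0$. Then $y$ is a parameter on $\gamma$. After subtracting quadratic forms in $x,y$ from $z$ and $t$, we may assume that both $z$ and $t$ vanish on $\gamma$ to order at least three.

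Let $M$ be a general member of the pencil $\langle z,t\rangle\subset|2H|$. It is smooth at $p$, because $y,z,t$ generate the maximal ideal there. Hence it passes through $p_0,p_1,p_2$. Since $D\cdot M=8/3<3$, Lemma 4(a) shows that $M$ shares a component with $D$. So the pencil has a fixed curve.

The base locus of the pencil is given in $\mathbb P(1,1,3)$ by
$$wx=P(x,y,0,0),\qquad wy=Q(x,y,0,0).$$
It is finite unless the right sides are $xg$ and $yg$ for a cubic form $g(x,y)$. It therefore consists of $o_w$ and the curve $C=\{z=t=w-g=0\}\cong\mathbb P^1$. This curve misses $o_w$ and has $H\cdot C=1$, so $C^2=-1$.

Since $p\in C$ and $M$ is smooth at $p$, the curve $C$ passes through $p_0,p_1,p_2$, and $M=C+R$ with $R$ nef. Write $D=cC+\Delta$. Then
$$\tfrac53=D\cdot R\ge c\,C\cdot R=3c.$$
Thus $c<2/3$, and $\Delta\cdot C=1+c<1+2(1-c)$. This contradicts Lemma 4(a).

## 6. Smooth surfaces of degree $d=2$ or $3$

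**Claim.** *Some $T\in|H|$ is smooth at $p$ and passes through $p_0,\dots,p_{d-1}$, and its component $C$ through $p$ satisfies $H\cdot C\ge d-1$.*

Granting this, choose an admissible $D$ omitting a component of $T$. By Lemma 4(a), it does not omit $C$, since $D\cdot C\le d$. So $T=C+L$, where $L$ is a $(-1)$-curve omitted by $D$. It follows that $C\cdot L=2$ and $C^2=d-3$.

Write $D=cC+\Delta$. Then $2c\le D\cdot L=1$, and so
$$\Delta\cdot C=d-1+(3-d)c\le1+(d-1)(1-c).$$
This contradicts Lemma 4(a).

*Proof of the Claim for $d=2$.* Since $h^0(H)=3$, some $T\in|H|$ meets a smooth germ through $p_0,p_1$ with multiplicity at least two. If $T$ were singular at $p$, it would be either irreducible of multiplicity at least two at $p$, or a sum of two $(-1)$-curves through $p$. By (M), no admissible divisor could then omit a component of $T$, contrary to Lemma 1(b). So $T$ is as required.

*Proof of the Claim for $d=3$.* The tangent plane section $T_p$ is a reduced plane cubic, singular at $p$. Choose an admissible $D$ omitting a component $\Gamma$ of $T_p$. By (M), $\Gamma$ is not a line through $p$. If $T_p$ consisted of three lines, then $p$ would lie on the two other than $\Gamma$, contradicting Corollary 3.

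Hence either $T_p=\Gamma$, or $T_p=L+\Gamma$ with $L$ a line and $\Gamma$ a conic, both through $p$. In both cases $\operatorname{mult}_pT_p=2$, and $\widetilde\Gamma$ is a $(-1)$-curve on $S_1$ meeting $e$.

From $B_1\cdot\widetilde\Gamma=1$ we get $p_1\notin\widetilde\Gamma$ and $m:=\operatorname{mult}_pD\le2$. If $L$ is present, Corollary 3 applied to $\widetilde L,e,\widetilde\Gamma$ gives $p_1\notin\widetilde L$. So $T_p$ does not pass through $p_1$.

Write $D=aL+\Delta$, with $a=0$ if there is no $L$, and put $\delta=\operatorname{mult}_p\Delta$. Then $2\delta\le\Delta\cdot T_p=3-a$, so
$$m+(\widetilde D\cdot e)_{p_1}\le(a+\delta)+\delta\le3.$$
By Lemma 4(b), a smooth germ $\gamma$ passes through $p_0,p_1,p_2$.

Since $h^0(H)=4$, some plane section $T$ meets $\gamma$ with multiplicity at least three. The section $T_p$ meets $\gamma$ with multiplicity two, so $T\ne T_p$. Thus $T$ is smooth at $p$ and passes through $p_0,p_1,p_2$. Its component through $p$ is not a line, since every line of $X$ through $p$ lies in $T_p$. ∎

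## 7. The intersection of two quadrics

The only remaining case is $X_{2,2}\subset\mathbb P^4$, a smooth del Pezzo surface of degree four. It is the blow-up of $\mathbb P^2$ at five points of a smooth conic $C$, with exceptional curves $e_1,\dots,e_5$. Let $\ell$ be the tangent line to $C$ at a sixth point, and denote strict transforms by primes. Then
$$\tfrac54C'+\tfrac12\ell'+\tfrac14(e_1+\dots+e_5)\sim_{\mathbb Q}-K_X.$$
The complement of the support of this divisor is
$$\mathbb P^2\setminus(C\cup\ell)\cong\{(u,v)\in\mathbb A^2:v\ne u^2\}\cong\mathbb A^1\times(\mathbb A^1\setminus\{0\}).$$
This is an anticanonical polar cylinder, and the Main Theorem is proved. ∎
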